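\documentclass[a4paper,11pt]{amsart}
\usepackage{amssymb,amsmath,url}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{Condition}[thm]{Condition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\C}{\mathbb C}
\newcommand{\F}{\mathbb F}
\newcommand{\cB}{\mathcal B}
\newcommand{\cG}{\mathcal G}
\newcommand{\cH}{\mathcal H}
\newcommand{\cO}{\mathcal O}
\newcommand{\cT}{\mathcal T}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fo}{\mathfrak o}
\newcommand{\fs}{{\mathfrak s}}
\newcommand{\q}{{/\!/}}
\newcommand{\Irr}{\mathbf{Irr}}
\newcommand{\Ell}{\mathrm{Ell}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\SO}{\mathrm{SO}}
\newcommand{\Sp}{\mathrm{Sp}}
\newcommand{\Spin}{\mathrm{Spin}}
\newcommand{\cpt}{{\mathrm{cpt}}}
\newcommand{\mat}[4]{\left(\begin{smallmatrix} #1 & #2 \\ #3 & #4 \end{smallmatrix}\right)}

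\begin{document}
\title[Extended quotients by cancellation]{Extended quotients in the principal series:\\ a proof by cancellation of finite sets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Aubert, Baum, Plymen and Solleveld parametrize every principal series block of a split $p$-adic group with connected centre by an extended quotient, continuously and compatibly with temperedness. We derive their theorem from the cancellation law for finite sets with a group action. After finitely many choices the bijection is given by one formula. Its continuity is proved for the Jacobson topology.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $\cG$ be a connected split reductive group over a non-archimedean local field, and assume that its centre is connected. To an inertial class $\fs$ in the principal series, Bernstein attaches a block $\Irr(\cG)^\fs$ of the smooth dual, a complex torus $T^\fs$ and a finite group $W^\fs$. The main theorem of \cite{ABPS2} says that, under Condition \ref{CC} below, there is a continuous bijection
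\[
\mu^\fs : T^\fs \q W^\fs \to \Irr(\cG)^\fs
\]
under which $T^\fs_\cpt \q W^\fs$ corresponds to the tempered representations. The extended quotient carries the Zariski topology and the block carries the Jacobson topology. We give a new proof in Theorem \ref{main}, and we recover the correcting cocharacters and the description of L-packets in Theorem \ref{packets}.

Like \cite{ABPS2}, we start from the Springer correspondence and from the classification of Kazhdan--Lusztig, Roche and Reeder. The latter writes the members of the block as $\pi(t,\gamma,\rho)$, where $t \in T^\fs$, $\gamma$ is a homomorphism from $\SL_2(\C)$ to the centralizer of $t$, and $\rho$ is a representation of a component group.

Suppose that we trade $\rho$ for a conjugacy class $a$ of that group, through a bijection $\rho = \psi(a)$. Then both sides are built in the same way. An element $w \in W^\fs$ fixing $t$ comes from a smallest Levi subgroup of the centralizer of $t$, in which it is elliptic, and so does a pair $(\gamma,a)$. Over each $t$ the two sides agree, by the Springer correspondence. Cancelling what comes from proper Levi subgroups leaves a matching $w \leftrightarrow (\gamma,a)$ between two finite sets of elliptic objects. We then put
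\[
\mu^\fs [w,t] = \pi(t,\gamma,\psi(a)) .
\]
This replaces the representation ring of the affine Weyl group, Artin's induction theorem and the exchange of bases at every point of $T^\fs$, on which \cite[\S 5]{ABPS2} rests. The statement on L-packets follows in a few lines, without Bala--Carter representatives or residual cosets.

One step, the choice of $\psi$ in Proposition \ref{psi}, distinguishes Dynkin types. Our text is therefore longer than \cite[\S 5]{ABPS2}: the simplification is in the method, not in the page count. However, that argument (we refer to the arXiv version) is incomplete in two places.
\begin{itemize}
\item The proof of \cite[Theorem 5.1]{ABPS2} needs a representation $\chi(w,t)$, induced from the cyclic group $\langle w \rangle$, to be irreducible for generic $t \in T^w$. For a $4$-cycle $w$ in $\GL_4$ it restricts to a $6$-dimensional representation of $S_4$ and is reducible for all $t \in T^w$.
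\item Continuity is deduced from \cite[Theorem 4.4(1)]{ABPS2}, where the parameters are given a topology that does not distinguish the members of an L-packet. Points of $\Irr(\cG)^\fs$ are closed, so that map is discontinuous whenever a packet meets the block twice.
\end{itemize}
Moreover, the argument uses only the connectedness of the complex group $H$ attached to $\fs$. Remark \ref{needed} shows that connectedness is not enough, so some finer information on $H$ has to enter. We know of no earlier complete proof of the continuity.

The theorem was conjectured in \cite{ABPS1}. Related forms of the conjecture are treated in \cite{Sol1,Sol2}, groups with disconnected centre in \cite{ABPS3}, and explicit extended quotients of classical type in \cite{MNPW}. The compatibility that we require of $\psi$ is modelled on condition (4) of \cite[\S 6]{ABPS0}, which concerns the isotropy groups in $W^\fs$; we move it to the much smaller component groups. Reduction to elliptic elements goes back to Arthur \cite{Art}, and the comparison of the elliptic theories of Weyl groups and of component groups is due to Reeder \cite{Ree1}. A related decomposition of the cocentre of the affine Hecke algebra by unipotent classes appears in \cite{BDD}.

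\section{Extended quotient and layers}
\label{sec:layers}

Write $c(\Gamma)$ for the set of conjugacy classes of a finite group $\Gamma$. For a finite group $W$ of automorphisms of a complex torus $T$, put
\[
\widetilde T = \{ (w,t) \in W \times T : wt = t \}, \qquad T \q W = \widetilde T / W ,
\]
where $v(w,t) = (vwv^{-1},vt)$. The fibre of $T \q W \to T/W$ over $Wt$ is $c(W_t)$.

Borrowing a word from toric arrangements, we call a connected component of $T^\Gamma$, for a subgroup $\Gamma \subset W$, a \emph{layer}. There are finitely many. For a layer $C$, let $W_C \subset N_C$ be its pointwise and setwise stabilizers in $W$. Then $C$ is a coset of the torus $T_C = (T^{W_C})^\circ$. The smallest layer through $t$ is $C(t) = t\,(T^{W_t})^\circ$, and $W_{C(t)} = W_t$. A general point $t$ of $C$ has $C(t) = C$.

A \emph{layered set} is a finite $W$-set $E = \bigsqcup_D E_D$, graded by the layers, such that $wE_D = E_{wD}$ and $W_D$ acts trivially on $E_D$. For each layer $C$ it gives an $N_C$-set
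\[
E[C] = \Big( \bigsqcup\nolimits_{D \supset C} E_D \Big) \Big/ W_C .
\]
For example, call $w \in W_D$ \emph{elliptic} for $D$ if $(T^w)^\circ = T_D$, and let $\Ell_D \subset c(W_D)$ be the set of elliptic classes. Each $w \in W_C$ is elliptic for exactly one layer $D \supset C$, namely $C\,(T^w)^\circ$. Hence
\begin{equation}\label{eq:Ell}
\Ell[C] = c(W_C) .
\end{equation}

\begin{lem}\label{cancel}
Let $E,E'$ be layered sets with $E[C] \cong E'[C]$ as $N_C$-sets, for every $C$. Then there is a $W$-equivariant bijection $E \to E'$ that preserves the grading.
\end{lem}
\begin{proof}
We construct it by descending induction on the dimension of the layer. As $N_C$-sets,
\[
E[C] = E_C \sqcup \Big( \bigsqcup\nolimits_{D \supsetneq C} E_D \Big) \Big/ W_C ,
\]
and likewise for $E'$. The second summands are isomorphic by induction. Counting orbits of each type gives $E_C \cong E'_C$ as $N_C$-sets. Choose such an isomorphism for one $C$ in each $W$-orbit, and transport it to the others.
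\end{proof}

No compatibility between the given isomorphisms $E[C] \cong E'[C]$ is needed here.

\section{The group $W^\fs$ and its isotropy groups}
\label{sec:W}

Let $F$ be the local field, $p$ its residual characteristic and $q$ the order of its residue field. Let $\cT \subset \cG$ be a split maximal torus, and $T \subset G$ the complex dual groups. Since $\cG$ has connected centre, $G$ has simply connected derived group. We keep the hypothesis of \cite{ABPS2}, which comes from \cite{Roc}.

\begin{Condition}\label{CC}
For each irreducible factor of the root system of a reductive subgroup of $G$ containing $T$, we have $p > n+1$ in type $A_n$, $p>2$ in types $B_n,C_n,D_n$, $p>3$ in type $F_4$, $p>5$ in types $G_2,E_6$, and $p>7$ in types $E_7,E_8$.
\end{Condition}

Let $\fs = [\cT,\chi]_\cG$. View $\chi$ as a homomorphism $F^\times \to T$, and let $H$ be the centralizer in $G$ of $\chi(\fo_F^\times)$. The latter is the product of a finite $p$-group and a cyclic group $\langle c \rangle$. The prime $p$ is good for $G$, so the centralizer $G'$ of the $p$-group is a Levi subgroup \cite{Ste}. Thus
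\begin{equation}\label{eq:H}
H = Z_{G'}(c), \quad \text{where $G'$ has simply connected derived group.}
\end{equation}
In particular $H$ is connected, and $W^\fs$ is its Weyl group \cite[\S 8]{Roc}. A uniformizer identifies $T^\fs$ with $T$, equivariantly. From now on $W = W^\fs$.

By a \emph{Levi subgroup} of a possibly disconnected reductive group we mean the centralizer of a torus. For a layer $C$ put $M_C = Z_H(C)$. This group is generated by $T$, the root groups of the roots trivial on $C$, and representatives of $W_C$. Consequently $M_{C(t)} = Z_H(t)$ and $Z(M_C)^\circ = T_C$. The map $D \mapsto M_D = Z_{M_C}(T_D)$ is a bijection from the layers containing $C$ to the Levi subgroups of $M_C$ containing $T$, with inverse $L \mapsto C\,Z(L)^\circ$.

Choose a finite central cover of $H$ with simply connected derived group, and let $K$ be its kernel. For $g \in M_C$ and $t \in C$, the commutator of lifts of $g$ and $t$ lies in $K$, and it is independent of $t$ because $C$ is connected. Centralizers of semisimple elements in the cover are connected, so we obtain an embedding
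\begin{equation}\label{eq:kappa}
\kappa_C : \pi_0(M_C) \hookrightarrow K .
\end{equation}
Its value is unchanged if $g$ and $C$ are conjugated simultaneously, if $C$ is translated by a central element, or if $C$ is replaced by a smaller layer.

\begin{lem}\label{brauer}
The $N_C$-sets $c(W_C)$ and $\Irr(W_C)$ are isomorphic.
\end{lem}
\begin{proof}
Let $J$ be a basis of the roots of $M_C^\circ$, with Weyl group $W_J$, and let $\Gamma$ be the stabilizer of $J$ in $N_C$. Then $N_C = W_J \rtimes \Gamma$ and $W_C = W_J \rtimes \Omega$, where $\Omega \cong \pi_0(M_C)$ is central in $\Gamma$ by \eqref{eq:kappa}.

Each $\sigma \in \Irr(W_J)$ extends to $W_J \rtimes \Gamma_\sigma$ (compare \cite[\S 4]{ABPS3}). For connected $J$ this holds because subgroups of $\mathrm{Aut}(J) \subset S_3$ have trivial Schur multiplier, and the general case follows by permuting tensor factors. Choose the extensions $\Gamma$-equivariantly, and fix a bijection between each subgroup of $\Omega$ and its dual. Clifford theory then gives the first of the two isomorphisms of $\Gamma$-sets
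\[
\Irr(W_C) \cong \bigsqcup\nolimits_{\omega \in \Omega} \Irr(W_J)^\omega / \Omega , \qquad
c(W_C) \cong \bigsqcup\nolimits_{\omega \in \Omega} c(W_J \omega) / \Omega .
\]
Here $c(W_J\omega)$ is the set of $W_J$-classes in the coset, and the second isomorphism is clear.

It remains to compare the $\Gamma$-sets $\Irr(W_J)^\omega$ and $c(W_J\omega)$, on which $\omega$ acts trivially. Both are products over the $\omega$-orbits of components of $J$. An orbit of length $k$ contributes the same sets as one of its components with the automorphism $\omega^k$. So let $J$ be connected. By Brauer's permutation lemma the two sets have equal size. If $\omega$ is nontrivial on $J$, it generates its centralizer in $\mathrm{Aut}(J)$, so both actions are trivial. If $\omega$ is trivial on $J$ and $|\mathrm{Aut}(J)| \leq 2$, Brauer's lemma applies again. Finally, for $D_4$ both $S_3$-sets consist of seven fixed points and two orbits of length three.
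\end{proof}

\section{Comparison of classes and characters}
\label{sec:parameters}

For an algebraic homomorphism $\gamma$ from $\SL_2(\C)$ to a complex reductive group, write $x = \gamma \mat{1}{1}{0}{1}$ and $h_\gamma(z) = \gamma \mat{z}{0}{0}{z^{-1}}$. By the Jacobson--Morozov theorem, $\gamma$ and $x$ determine each other up to conjugacy, and their centralizers have the same component group.

\subsection{Component groups}
Let $M$ be reductive, $\gamma : \SL_2(\C) \to M$ and $R = Z_M(\gamma)$. Put
\[
A(M,\gamma) = R \big/ R^\circ Z(M^\circ) , \qquad A_{C,\gamma} = A(M_C,\gamma) .
\]
The normal subgroup $A(M^\circ,\gamma)$ is the component group of $x$ in the adjoint group of $M^\circ$. The Levi subgroups of $M$ through which $\gamma$ factors are the groups $L = Z_M(S)$ with $S$ a torus in $R$.

\begin{lem}\label{minimal}
For such $L$ the map $A(L,\gamma) \to A(M,\gamma)$ is injective. For any subset $X \subset A(M,\gamma)$, the minimal $L$ with $X \subset A(L,\gamma)$ are conjugate under $R^\circ$.
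\end{lem}
\begin{proof}
The map is defined and injective because $Z(L^\circ) = Z(L^\circ)^\circ Z(M^\circ)$ and $Z_{R^\circ}(S)$ is connected.

Take a Borel subgroup and a maximal torus $B' \supset T'$ of $R^\circ$. Each element of $A(M,\gamma)$ has a representative normalizing both, unique modulo $T'Z(M^\circ)$. So $A(M,\gamma)$ acts on $T'$. Put $S' = (T'^X)^\circ$. Then $X \subset A(Z_M(S'),\gamma)$, and the tori $S'$ arising from different pairs $(B',T')$ are $R^\circ$-conjugate.

Now suppose that the elements of $X$ have representatives centralizing $S$. These normalize the parabolic subgroup $Q \subset R^\circ$ defined by a generic cocharacter of $S$. Choose $S \subset T' \subset B' \subset Q$. After multiplication by elements of the Levi factor $Z_{R^\circ}(S)$ of $Q$, the representatives normalize $(B',T')$. Hence $S \subset S'$ and $Z_M(S) \supset Z_M(S')$.
\end{proof}

We call a pair $(\gamma,a)$, with $a \in A(M,\gamma)$, \emph{elliptic} in $M$ if it comes from no proper Levi subgroup.

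\subsection{Springer parameters}
Let $\cB_M^x$ be the variety of Borel subgroups of $M^\circ$ containing $x$. It has pure dimension $\frac12 (\dim Z_M(x) - \mathrm{rk}\, M)$ and no odd homology. Call $\rho \in \Irr\, A(M,\gamma)$ \emph{geometric} if some constituent of its restriction to $A(M^\circ,\gamma)$ occurs in $H_*(\cB_M^x,\C)$. Then every constituent does, and by \cite[p.~296 and Remark 6.5]{Sho} it already occurs in the top degree.

We shall use the following form of the Lefschetz formula. If an algebraic group acts on a projective variety $Y$, and an element $g$ centralizes a torus $S$, then $g$ has the same Lefschetz number on $Y$ and on $Y^S$. The next lemma is a standard part of Springer theory, and we include a proof.

\begin{lem}\label{geometric}
Suppose that $\rho \in \Irr\, A(L,\gamma)$ occurs in the restriction of $\rho' \in \Irr\, A(M,\gamma)$. Then $\rho$ is geometric if and only if $\rho'$ is.
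\end{lem}
\begin{proof}
Passing to constituents, we may take $M$ connected. The variety $(\cB_M^x)^S$ is a disjoint union of copies of $\cB_L^x$. By the Lefschetz formula, $H_*(\cB_M^x)$ restricts to a multiple of $H_*(\cB_L^x)$. So $\rho$ is geometric if $\rho'$ is.

For the converse, let $P$ be a parabolic subgroup with Levi factor $L$. The $Z_M(x)$-conjugates of the Borel subgroups of $P$ containing $x$ form a subvariety $Z_M(x) \times_{Z_P(x)} \cB_L^x$ of $\cB_M^x$. The nilradicals of $P$ and of its opposite are dual $\SL_2(\C)$-modules, so
\[
\dim Z_M(x)/Z_P(x) = \tfrac12 \big( \dim Z_M(x) - \dim Z_L(x) \big) ,
\]
and the subvariety has full dimension. Its irreducible components span a copy of $\mathrm{Ind}_{A(L,\gamma)}^{A(M,\gamma)} H_{\mathrm{top}}(\cB_L^x)$ in $H_{\mathrm{top}}(\cB_M^x)$. This contains $\rho'$ if $\rho$ is geometric.
\end{proof}

Let $\Psi_C$ be the set of $M_C$-conjugacy classes of pairs $(\gamma,\rho)$, with $\gamma : \SL_2(\C) \to M_C$ and $\rho \in \Irr\, A_{C,\gamma}$ geometric. The Springer correspondence for $M_C$ is a bijection
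\begin{equation}\label{eq:Springer}
\Psi_C \cong \Irr(W_C) ,
\end{equation}
see \cite[Theorem 4.1]{Kat}, and also \cite[\S 4]{ABPS3}. It sends $(\gamma,\rho)$ to the multiplicity space of $\rho$ in the top homology of $(M_C/B)^x$, for any Borel subgroup $B \supset T$ of $M_C^\circ$. By transport of structure it is $N_C$-equivariant.

\subsection{Enhanced Langlands parameters}
A Langlands parameter for $\fs$ amounts to a pair $(t,\gamma)$, with $t \in T$ and $\gamma : \SL_2(\C) \to Z_H(t)$, up to $H$-conjugacy. Put $t_q = t\, h_\gamma(q^{1/2})$. Let $\cH$ be the affine Hecke algebra with the root datum of $H$ and parameter $q$. By \cite[\S 8]{Roc} the block of $\fs$ is equivalent to the category of $\cH$-modules. So $\Irr(\cG)^\fs = \Irr(\cH)$, and the closed sets are $\{ \pi : \pi(\fa) = 0 \}$ for two-sided ideals $\fa \subset \cH$.

Let $\Delta(t,\gamma)$ be the homology of the variety $\cB_H^{t_q,x}$ of Borel subgroups of $H$ containing $t_q$ and $x$. We quote the following classification.

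\begin{thm}[Kazhdan--Lusztig \cite{KL}, Reeder \cite{Ree2}]\label{KLR}
The algebra $\cH$ acts on $\Delta(t,\gamma)$, with central character (cuspidal support) the class of $t_q$. This action commutes with that of $A = A_{C(t),\gamma}$.
\begin{enumerate}
\item For geometric $\rho$, the standard module $\Hom_A(\rho,\Delta(t,\gamma))$ has a unique simple quotient $\pi(t,\gamma,\rho)$. This is a bijection from the $H$-classes of such triples onto $\Irr(\cG)^\fs$.
\item $\pi(t,\gamma,\rho)$ is tempered if and only if $t \in T_\cpt$.
\item It occurs once in its standard module. The other composition factors belong to unipotent classes of larger dimension than that of $x$.
\item For $\gamma : \SL_2(\C) \to M_D$, the $\Delta(t,\gamma)$ with $t \in D$ are the fibres of a finitely generated projective $\cO(D)$-module, on which $\cH$ and $A_{D,\gamma}$ act $\cO(D)$-linearly.
\end{enumerate}
\end{thm}

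When $H$ has simply connected derived group, (1) and (2) are \cite[Theorem 7.12 and \S 8]{KL}, and (3) is contained in the multiplicity formula of \cite[\S 8.6]{CG}. Part (4) is the construction of the modules in \cite[\S 5]{KL}: they are the fibres of the equivariant $K$-homology of $\cB_H^x$, taken here for the diagonalizable group generated by the $(t_q,q)$ with $t \in D$. For general $H$ see \cite[Theorem 1 and \S 3.5]{Ree2}, where these modules for a finite cover of $H$ are restricted to $\cH$. Restriction turns a simple module into a sum of simple modules with the same $(t,\gamma)$, so (2)--(4) carry over.

In these sources $\rho$ is required to occur in $\Delta(t,\gamma)$, and this agrees with our definition. Indeed, $\cB_H^{t_q,x}$ and $\cB_H^{t,x}$ have no odd homology \cite[Theorem 4.1]{KL} and have the same fixed points under $h_\gamma(\C^\times)$. So their homologies are isomorphic $A$-modules. The second variety is a disjoint union of copies of $\cB_M^x$, with $M = Z_H(t)$, and $A/A(M^\circ,\gamma)$ permutes the copies freely.

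\subsection{From classes to characters}
This is the only place where we use more of \eqref{eq:H} than the connectedness of $H$. In this subsection $C$ and $D$ may be any $H$-conjugates of layers.

\begin{prop}\label{psi}
There are bijections $\psi_{C,\gamma} : c(A_{C,\gamma}) \to \Irr\, A_{C,\gamma}$, equivariant under conjugation by $H$, such that
\begin{equation}\label{eq:compatible}
\psi_{D,\gamma}(a) \text{ occurs in the restriction of } \psi_{C,\gamma}(a)
\end{equation}
whenever $C \subset D$, $\gamma : \SL_2(\C) \to M_D$ and $a \in A_{D,\gamma}$.
\end{prop}
\begin{proof}
Write $G' = Z(G')^\circ \prod_i G_i$ with $G_i$ simple and simply connected. Then $C = Z(G')^\circ \prod_i C_i$, where $C_i$ is a layer for $H \cap G_i$, unique up to translation by $Z(G_i)$. The group $A_{C,\gamma}$ is the product of the corresponding groups for the $C_i$. So we may assume that $G$ is simple and simply connected and $H = Z_G(c)$, provided that we make $\psi$ invariant under translation of $C$ by $Z(G)$. Put $M = M_C$, $A = A(M,\gamma)$ and $A^\circ = A(M^\circ,\gamma)$.

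A nondegenerate bilinear form $\beta$ on an $\F_2$-vector space gives a bijection $a \mapsto (-1)^{\beta(a,\cdot)}$ onto the dual. Bijections of this kind satisfy \eqref{eq:compatible} if the forms agree under the inclusions.

\smallskip
\emph{Classical groups.} For $\SL_n$ we have $A = 1$. Let $G$ be $\Sp(V)$ or $\Spin(V)$. Let $V_1,\dots,V_4$ be the subspaces on which $c$ and a general $t \in C$ act by the four pairs of signs.

In the symplectic case $M$ is a product of general linear groups and the $\Sp(V_j)$. In the spin case, lifts of commuting elements $g,t \in \SO(V)$ commute exactly when $g$ has determinant $1$ on $\ker(t+1)$. So the image of $M$ in $\SO(V)$ is a product of general linear groups and the group of those $(g_j) \in \prod_j \mathrm{O}(V_j)$ whose four determinants are equal.

Let $I_j$ be the set of sizes of Jordan blocks of $x$ on $V_j$ that are even (for $\Sp$) or odd (for $\Spin$). The centralizer of $\gamma$ in the isometry group of $V_j$ has component group $\F_2^{I_j}$, and $-1$ gives the indicator vector of the sizes of odd multiplicity. To divide by $Z(M^\circ)$, we delete from $I_j$ the smallest size of odd multiplicity, if there is one and $\dim V_j$ is even. Then
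\begin{align*}
\Sp : \quad & A = \textstyle\prod_j \F_2^{I_j} , \\
\Spin : \quad & A = \big\{ a \in \textstyle\prod_j \F_2^{I_j} : |a| := \sum_k a_{jk} \text{ is independent of } j \big\} .
\end{align*}
Passing from $C$ to $D$ removes from $V_j$ an $\SL_2(\C)$-module $U \oplus U^*$. This preserves the parities of the multiplicities, and $A_{D,\gamma} \to A$ is extension by zero. Take
\[
\beta(a,b) = \sum_{j,k} a_{jk} b_{jk} \ \text{ for } \Sp, \qquad
\beta(a,b) = |a|\,|b| + \sum_j \sum_{k<l} a_{jk} b_{jl} \ \text{ for } \Spin .
\]
These forms are compatible with extension by zero. They are symmetric in the four indices $j$, which $Z(G)$ permutes. The first is clearly nondegenerate. For the second, let $\beta(a,\cdot) = 0$. Testing against the sum of two consecutive basis vectors of $\F_2^{I_j}$ gives $a_{jk} = 0$ for $k \neq \max I_j$. Then $0 = \beta(a,a) = |a|$, so $a = 0$.

\smallskip
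\emph{Exceptional groups.} The group $H$ is a Levi subgroup of a semisimple group of the form $Z_G(c')$. Its layers are layers for that group, with the same centralizers, so we may take $H$ semisimple. Its diagram is then the extended diagram of $G$ less one node, and $K = \pi_1(H)$ is cyclic of order at most $6$.

The diagram $J$ of $M^\circ$ is obtained by removing nodes from each component of the extended diagram of $H$. It is stable under $\Omega = \pi_0(M) \subset K$. Components of type $A$ contribute nothing to $A^\circ$; let $J'$ be the rest of $J$. If $J' \neq \emptyset$ and $\Omega \neq 1$, then $H$ is one of
\[
A_1C_3 \subset F_4, \qquad A_1D_6 \subset E_7, \qquad A_1E_7,\ A_2E_6,\ A_3D_5,\ D_8 \subset E_8 .
\]
Here $K$ acts faithfully on each component of the extended diagram, and a generator exchanges the two ends of $\widetilde C_3, \widetilde D_5, \widetilde D_6, \widetilde D_8$. The stable subdiagrams are now visible. We find that $G = E_8$ and that $(J',\Omega)$ is
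\[
{}^2D_4 \subset \widetilde E_7 \text{ or } \widetilde D_5, \qquad {}^3D_4 \subset \widetilde E_6, \qquad
{}^2E_6 \subset \widetilde E_7, \qquad {}^2(D_4D_4) \subset \widetilde D_8 .
\]
The superscript is the order of $\Omega$, which acts faithfully on $J'$. In the last three cases $C$ is a point. The last is the only case, for any $\Omega$, in which $J'$ is disconnected.

We take two facts from \cite[\S 13.1]{Car}. First, for the connected $J'$ that occur here, $A^\circ$ is $1$, $S_2$ or $S_3$, except for the distinguished classes
\begin{equation}\label{eq:four}
F_4(a_3), \qquad E_8(a_7), \qquad (5,3,1) \text{ in } B_4 \subset F_4, \qquad (7,5,3,1) \text{ in } D_8 \subset E_8 .
\end{equation}
Second, in $D_4$ only the class $A_2 = (3,3,1,1)$ has $A^\circ \neq 1$, and this class has $A^\circ = S_2$ both in $D_4$ and in $E_6$.

We define $\psi$ by three rules.
\begin{itemize}
\item[(i)] $A^\circ = 1$. Then $A \subset K$ by \eqref{eq:kappa}. Fix a bijection $K \to \Irr\, K$, with $1 \mapsto 1$, that restricts to a bijection $K' \to \Irr\, K'$ for every subgroup $K'$, and use it for $A$. If $|K| \neq 4$ any isomorphism will do. If $|K| = 4$, send the involution to a faithful character.
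\item[(ii)] $A = A^\circ$ is $S_2$ or $S_3$. Send the elements of order $1,2,3$ to the trivial, the sign and the two-dimensional representation.
\item[(iii)] Type ${}^2D_4$ with $A^\circ \neq 1$. The group $M$ acts on its $D_4$-factor through $\mathrm{PO}_8$, all of whose automorphisms are inner. So $A = \pi_0(\mathrm O_2 \times \mathrm O_2) = \F_2^2$ canonically, with coordinates ordered by block size. Use $\beta(a,b) = a_1b_1 + a_1b_2 + a_2b_2$, which is nondegenerate on every subgroup.
\end{itemize}
These rules are invariant under $H$ and $Z(G)$. Each has the property
\begin{equation}\label{eq:two}
\psi(1) = 1, \text{ and every involution $a$ acts nontrivially in $\psi(a)$,}
\end{equation}
which gives \eqref{eq:compatible} when $|A_{D,\gamma}| \leq 2$. When $|A_{D,\gamma}| > 2$, the same rule applies to $D$ and to $C$, and \eqref{eq:compatible} is clear.

In all remaining cases $C$ is a point and $Z(G) = 1$. So $C$ contains no smaller layer, and the stabilizer of $(C,\gamma)$ acts on $A$ by inner automorphisms. It therefore suffices to find, for one $(C,\gamma)$ in each $H$-class, a bijection compatible with (i)--(iii) for all $D \supsetneq C$.
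\begin{itemize}
\item The classes \eqref{eq:four}. No such $D$ centralizes $\gamma$, so any bijection will do.
\item ${}^3D_4$. Here $A = S_2 \times K$ with $|K| = 3$. Take the product of (ii) and (i).
\item ${}^2E_6$ with $|A| = 4$. Any $D \supsetneq C$ with $A_{D,\gamma} = A$ falls under (iii). By Lemma \ref{minimal} with $X = A$, all such $D$ give the same bijection, and we take it. If there is none, only \eqref{eq:two} is required, and (i) and (iii) show that both groups of order $4$ admit such a bijection.
\item ${}^2E_6$ with $A^\circ = S_3$, so that $A = S_3 \times S_2$. No $D$ falls under (iii), so $A_{D,\gamma}$ is $A^\circ$ or has order at most $2$. Send the classes of order $3$ and $6$ to the two-dimensional representations. The other four classes map bijectively to $A/[A,A] \cong \F_2^2$. Send them to the linear characters by the form in (iii).
\item ${}^2(D_4D_4)$, with $A$ dihedral of order $8$. A proper Levi subgroup has at most one $D_4$-factor, and is connected if it has one, so $|A_{D,\gamma}| \leq 2$. Send the central involution to the two-dimensional representation, and treat the other four classes as in the previous case. \qedhere
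\end{itemize}
\end{proof}

\section{Structure theorem}
\label{sec:main}

\begin{thm}\label{main}
Suppose that $\cG$ is split with connected centre and that Condition \ref{CC} holds. For every $\fs$ in the principal series there is a bijection
\[
\mu^\fs : T^\fs \q W^\fs \to \Irr(\cG)^\fs ,
\]
continuous from the Zariski topology to the Jacobson topology. It has the form $\mu^\fs[w,t] = \pi(t,\gamma,\rho)$, with $\gamma$ constant on each connected component of $\widetilde T$. The image of $T^\fs_\cpt \q W^\fs$ is the set of tempered representations in $\Irr(\cG)^\fs$.
\end{thm}
\begin{proof}
\emph{The bijection.} Call a pair $(\gamma,a)$ in $M_C$ geometric if $\psi_{C,\gamma}(a)$ is geometric. If the pair comes from $M_D$, then by \eqref{eq:compatible} and Lemma \ref{geometric} it is geometric in $M_D$ exactly when it is so in $M_C$. Let $E_D$ be the set of $M_D$-classes of geometric elliptic pairs in $M_D$. These form a layered set $E$.

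By Lemma \ref{minimal}, a pair in $M_C$ is elliptic in some Levi subgroup, which is unique up to conjugation by elements fixing the pair. Every Levi subgroup is $M_C$-conjugate to some $M_D$ with $D \supset C$. An element of $M_C$ that carries $M_D$ to $M_{D'}$ normalizes $T$ after multiplication by an element of $M_{D'}$. Hence $E[C]$ is the set of all $M_C$-classes of geometric pairs. We obtain isomorphisms of $N_C$-sets
\[
\Ell[C] = c(W_C) \cong \Irr(W_C) \cong \Psi_C \cong E[C]
\]
from \eqref{eq:Ell}, Lemma \ref{brauer}, \eqref{eq:Springer} and $\psi$, in this order. Lemma \ref{cancel} now gives an isomorphism $\Ell \cong E$ of layered sets.

The components of $\widetilde T$ are the sets $\{w\} \times D$ with $w$ elliptic for $D$. Let $(\gamma,a)$ represent the element of $E_D$ matched with $w$, and define
\begin{equation}\label{eq:mu}
\mu^\fs[w,t] = \pi \big( t,\gamma,\psi_{C(t),\gamma}(a) \big) , \qquad t \in D .
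\end{equation}
This is well defined, by equivariance. On the fibre over $Wt$ it is the bijection $\Ell[C] \to E[C] \to \Psi_C$, where $C = C(t)$. By Theorem \ref{KLR}(1) and (2), $\mu^\fs$ is bijective and has the stated tempered part.

\smallskip
\emph{Continuity.} Fix a component $\{w\} \times D$ and its pair $(\gamma,a)$, with $h_\gamma(\C^\times) \subset T$. Write $\pi_t = \mu^\fs[w,t]$. Given an ideal $\fa \subset \cH$, we must show that $Y = \{ t \in D : \pi_t(\fa) = 0 \}$ is closed.

For a layer $D'$ and a representative $(\gamma',\rho')$ of an element of $\Psi_{D'}$, put
\[
\Delta_{D',\gamma',\rho'}(t) = \Hom_{A_{D',\gamma'}} \big( \rho',\Delta(t,\gamma') \big) , \qquad t \in D' .
\]
This is a direct sum of standard modules for $(t,\gamma')$, namely those whose enhancement contains $\rho'$. By Theorem \ref{KLR}(4) its character is a regular function of $t$.

Let $s \in Y$. Inverting the unitriangular relations of Theorem \ref{KLR}(3), we write the character of $\pi_s$ as
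\begin{equation}\label{eq:expansion}
\Theta_s = \Delta_{D_0,\gamma,\rho_0}(s) + \sum\nolimits_{i \geq 1} \pm \Delta_{D_i,\gamma_i,\rho_i}(s u_i) .
\end{equation}
Here $D_0 = C(s)$, $\rho_0 = \psi_{D_0,\gamma}(a)$, $su_i \in D_i$, and each $\gamma_i$ has a unipotent class of larger dimension than $\gamma$. All terms have the same central character. After conjugation we may therefore assume that $h_{\gamma_i}(\C^\times) \subset T$ and $u_i = h_\gamma(q^{1/2})\, h_{\gamma_i}(q^{-1/2})$. Thus the $u_i$ lie in a fixed finite set. The number of terms is bounded, because the standard modules have bounded dimension. So $Y$ is a finite union of subsets $Y'$ on each of which one formula \eqref{eq:expansion} holds, with fixed signs, layers, $\gamma_i$, $\rho_i$ and $u_i$.

Let $t$ lie in the closure of such a $Y'$. Then $t \in D_0$ and $tu_i \in D_i$, so the same formula defines a virtual character $\Theta_t$. It vanishes on $\fa$, by regularity. By \eqref{eq:compatible}, $\pi_t$ occurs in the first term of $\Theta_t$. By Theorem \ref{KLR}(3) it occurs in no other term, so its coefficient in $\Theta_t$ is nonzero. If $\pi_t(\fa) \neq 0$, the density theorem provides $f \in \fa$ acting as the identity on $\pi_t$ and as zero on the other simple modules involved. Then $\Theta_t(f) \neq 0$, a contradiction. Hence $t \in Y$, and $Y$ is closed.
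\end{proof}

\begin{rem}\label{needed}
The following example is not used in the proof. It shows that for a general connected $H$ there need be no continuous bijection $\mu : T \q W \to \Irr(\cH)$ of the form $[w,t] \mapsto \pi(t,\gamma,\rho)$. In particular, the hypothesis on the centre cannot be dropped from Theorem \ref{main}.

Embed $K = (\mathbb Z/2)^4$ in $\{\pm 1\}^{15}$ by its nontrivial characters. Let $H = \SL_2(\C)^{15}/K$, and let $t_0$ have all entries $\mathrm{diag}(i,-i)$. Then $Z_H(t_0)^\circ = T$ and $W_{t_0} \cong K$, and every subgroup $K' \subset K$ is $W_D$ for some layer $D \ni t_0$. Write $\mu[a,t_0] = \pi(t_0,1,\psi(a))$. On a dense subset of $D$ we have $\mu[a,s] = \pi(s,1,\psi'(a))$ for a single bijection $\psi' : K' \to \Irr\, K'$.

By continuity, $\mu[a,t_0]$ is killed by the annihilator of the family $\Delta_{D,1,\psi'(a)}$. So it is a subquotient of that family and, by the Artin--Rees lemma, of a fibre at a point of $D \cap Wt_0$. As $W$ is abelian, this means that $\psi(a)|_{K'} = \psi'(a)$. Thus $\psi$ restricts to a bijection on every subgroup.

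Divide $\psi$ by $\psi(1)$, and write $\psi(a)(b) = (-1)^{Q_{ab}}$ for $a,b \neq 1$. The subgroups of order $2$ give $Q_{aa} = 1$. Those of order $4$ then give $Q_{ab} + Q_{ba} = 1$ for $a \neq b$. So $Q + Q^{\mathsf T}$ has rank $14$ over $\F_2$. This is impossible, since $Q$ has rank at most $4$.
\end{rem}

\section{Cocharacters and L-packets}
\label{sec:packets}

Formula \eqref{eq:mu} also gives the other properties required in \cite[\S 15]{ABPS1}. Let $\mathbf c$ be a component of $T \q W$, the image of $\{w\} \times D$. Choose the pair $(\gamma,a)$ matched with $w$ so that $h_\gamma$ takes values in $T$. The \emph{correcting cocharacter} of $\mathbf c$ is $h_\gamma$, and its \emph{label} is the $H$-class of $x$. For $z \in \C^\times$ put
\[
\theta_z[w,t] = W \cdot t\, h_\gamma(z) \in T/W , \qquad t \in D .
\]
This depends only on the Langlands parameter of $\mu^\fs[w,t]$, so it is well defined on $T \q W$.

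\begin{thm}\label{packets}
The $\theta_z$ form an algebraic family of finite morphisms $T \q W \to T/W$. The map $\theta_1$ is the projection, and $\theta_{\sqrt q}[w,t]$ is the cuspidal support of $\mu^\fs[w,t]$. Two points have images in the same L-packet if and only if they have the same label and the same value of $\theta_z$ for all $z$.
\end{thm}
\begin{proof}
On $\{w\} \times D$, the map $\theta_z$ is a translation followed by the finite map $T \to T/W$. Together with Theorem \ref{KLR}, this proves the first two sentences.

Let the two points have parameters $(t,\gamma)$ and $(t',\gamma')$. Their images lie in one L-packet exactly when these are $H$-conjugate, and then the labels and all $\theta_z$ agree. Conversely, suppose that all $\theta_z$ agree. The closed sets
\[
\{ z \in \C^\times : v(t\, h_\gamma(z)) = t' h_{\gamma'}(z) \} , \qquad v \in W ,
\]
cover $\C^\times$, so one of them is all of $\C^\times$. After conjugating by that $v$ we have $t = t'$ and $h_\gamma = h_{\gamma'}$. By Mal'cev's theorem \cite[\S 3.4]{CM}, two homomorphisms $\SL_2(\C) \to Z_H(t)^\circ$ that agree on the diagonal torus are conjugate. So $(t,\gamma)$ and $(t',\gamma')$ are conjugate.
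\end{proof}

\begin{thebibliography}{ABPS0}
\bibitem[Art]{Art} J. Arthur, On elliptic tempered characters, Acta Math. {\bf 171} (1993), 73--138.
\bibitem[ABPS0]{ABPS0} A.-M. Aubert, P. Baum, R. Plymen, M. Solleveld, Geometric structure and the local Langlands conjecture, arXiv:1211.0180.
\bibitem[ABPS1]{ABPS1} A.-M. Aubert, P. Baum, R. Plymen, M. Solleveld, Geometric structure in smooth dual and local Langlands conjecture, Japanese J. Math. {\bf 9} (2014), 99--136.
\bibitem[ABPS2]{ABPS2} A.-M. Aubert, P. Baum, R. Plymen, M. Solleveld, Geometric structure for the principal series of a split reductive $p$-adic group with connected centre, arXiv:1408.0673.
\bibitem[ABPS3]{ABPS3} A.-M. Aubert, P. Baum, R. Plymen, M. Solleveld, The principal series of $p$-adic groups with disconnected centre, arXiv:1409.8110.
\bibitem[BDD]{BDD} R. Bezrukavnikov, S. Dawydiak, G. Dobrovolska, On the structure of the affine asymptotic Hecke algebras, with an appendix by R. Bezrukavnikov, A. Braverman and D. Kazhdan, arXiv:2110.15903.
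\bibitem[Car]{Car} R.W. Carter, \emph{Finite groups of Lie type. Conjugacy classes and complex characters}, Wiley, 1985.
\bibitem[ChGi]{CG} N. Chriss, V. Ginzburg, \emph{Representation theory and complex geometry}, Birkh\"auser, 1997.
\bibitem[CoMc]{CM} D. Collingwood, W. McGovern, \emph{Nilpotent orbits in semisimple Lie algebras}, Van Nostrand Reinhold, 1993.
\bibitem[Kat]{Kat} S.-I. Kato, A realization of irreducible representations of affine Weyl groups, Indag. Math. {\bf 45} (1983), 193--201.
\bibitem[KaLu]{KL} D. Kazhdan, G. Lusztig, Proof of the Deligne--Langlands conjecture for Hecke algebras, Invent. Math. {\bf 87} (1987), 153--215.
\bibitem[MNPW]{MNPW} D. Majda, G.A. Niblo, R. Plymen, N. Wright, Geometry and topology of the tempered Iwahori-spherical representations of a split semisimple $p$-adic group, arXiv:2607.07525.
\bibitem[Ree1]{Ree1} M. Reeder, Euler--Poincar\'e pairings and elliptic representations of Weyl groups and $p$-adic groups, Compositio Math. {\bf 129} (2001), 149--181.
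\bibitem[Ree2]{Ree2} M. Reeder, Isogenies of Hecke algebras and a Langlands correspondence for ramified principal series representations, Represent. Theory {\bf 6} (2002), 101--126.
\bibitem[Roc]{Roc} A. Roche, Types and Hecke algebras for principal series representations of split reductive $p$-adic groups, Ann. Sci. \'Ec. Norm. Sup. {\bf 31} (1998), 361--413.
\bibitem[Sho]{Sho} T. Shoji, Green functions of reductive groups over a finite field, Proc. Sympos. Pure Math. {\bf 47} (1987), 289--301.
\bibitem[Sol1]{Sol1} M. Solleveld, On the classification of irreducible representations of affine Hecke algebras with unequal parameters, Represent. Theory {\bf 16} (2012), 1--87.
\bibitem[Sol2]{Sol2} M. Solleveld, Endomorphism algebras and Hecke algebras for reductive $p$-adic groups, J. Algebra {\bf 606} (2022), 371--470.
\bibitem[Ste]{Ste} R. Steinberg, Torsion in reductive groups, Adv. Math. {\bf 15} (1975), 63--92.
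\end{thebibliography}
\end{document}
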